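# A short proof of the simplicity theorem for Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Aranda Pino proved that the Leavitt path algebra of a row-finite graph is simple exactly when the graph has no nontrivial hereditary and saturated set of vertices and each of its cycles has an exit. We derive this theorem directly from the defining relations. The main step is an induction in which each exit deletes one term from an element of an ideal. The proof uses neither the grading, nor the linear independence of paths, nor a reduction to polynomials in a closed path.

*Keywords:* Leavitt path algebra; simple ring; exit

## Introduction

We fix a field $K$, on which no restriction is placed. Leavitt [11] showed that his algebras $L(1,n)$, $n\ge 2$, are simple. Forty years later Abrams and Aranda Pino [2], and independently Ara, Moreno and Pardo [4], placed them in a larger family by attaching an algebra $L(E)$ to each row-finite graph $E$. The simple members of this family are determined in [2, Theorem 3.11]. That theorem has since been reproved by means of partial skew group rings [7] and of graded ring theory [12].

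The shortest earlier arguments known to us are combinatorial. The standard one goes through the Reduction Theorem of Aranda Pino, Martín Barquero, Martín González and Siles Molina ([5, Proposition 3.1]; see also [1, Theorem 2.2.11]), and Katsov, Nam and Zumbrägel [9] give a version for semirings. An element of an ideal is first turned into a vertex plus a combination of closed paths. These paths are then compared with one another until a polynomial in a single closed path remains. Only at that point is an exit used.

The purpose of this note is to show that the comparison can be skipped. Conjugating by a path that leaves a closed path through an exit deletes that term and preserves the form of the others, whatever they may be. A vertex is therefore reached by one short induction (Proposition 2.3), during which no element has to be checked to be nonzero. For the converse, a single family of representations gives both graph conditions and also shows that vertices are nonzero. The resulting proof of the main result, Theorem 3.2, needs no grading, no linear independence of paths, no factorization of closed paths, no quotient graph, and no computation of a corner $vL(E)v$.

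Our contribution is this induction and the economy it allows. The other ingredients have known sources.

- The path through an exit appears in [2] and [5]. Removing unwanted terms by conjugation with a path is familiar from graph C\*-algebras [13, Chapter 3].
- Lemma 3.1 condenses the opening steps of [5, Proposition 3.1], the first of which goes back to [2]. The argument about the vertices in an ideal is that of [2, Lemma 3.9].
- For $H=\emptyset$, Lemma 1.3 is Goodearl's construction [8, Lemma 1.5]. In general it is an instance of Koç and Özaydın's description of $L(E)$-modules [10, Section 3].
- The idea of comparing two representations along a cycle without exits is due to Gonçalves, Li and Royer [6, Section 3].

These citations record credit only; everything we use is proved below.

Our notation is as follows. A **graph** $E=(E^0,E^1,r,s)$ has a nonempty set $E^0$ of vertices, a set $E^1$ of edges, and range and source maps $r,s:E^1\to E^0$. Except in Remark 3.3, we assume that $E$ is **row-finite**, meaning that each $s^{-1}(v)$ is finite. We call $v$ a **sink** when $s^{-1}(v)$ is empty.

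A **path** of length $|p|=n\geq 1$ is a sequence of edges $p=e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$. It starts at $s(p)=s(e_1)$ and ends at $r(p)=r(e_n)$. Vertices count as paths of length $0$. A path $p=e_1\cdots e_n$ of positive length is **closed** if $s(p)=r(p)$, and is a **cycle** if moreover the $s(e_i)$ are distinct. An **exit** for $p$ is an edge $f$ such that $s(f)=s(e_j)$ and $f\ne e_j$ for some $j$.

A set $H\subseteq E^0$ is **hereditary** if $s(e)\in H$ implies $r(e)\in H$. It is **saturated** if it contains every non-sink $v$ for which $r(s^{-1}(v))\subseteq H$.

## 1. Leavitt path algebras

This section contains the definition, the rules of computation, and the representations we need.

**1.1. Definition.** The **Leavitt path algebra** $L(E)$ is the $K$-algebra with generators $v\in E^0$ and $e,e^*$ for $e\in E^1$, subject to the following relations:

- (V) $vw=\delta_{v,w}v$ for all vertices $v,w$;
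- (E) $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$ for all edges $e$;
- (CK1) $e^*f=\delta_{e,f}\,r(e)$ for all edges $e,f$;
- (CK2) $v=\sum_{s(e)=v}ee^*$ for each non-sink $v$.

We put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. By (V) and (E), the product of two paths is their concatenation when that is defined, and is zero otherwise.

**1.2. Lemma.**

(a) *Let $p,q$ be paths with $|q|\le |p|$. If $p$ is a concatenation $qp'$, then $q^*p=p'$. Otherwise $q^*p=0$.*

(b) *The monomials $pq^*$, where $p,q$ are paths with $r(p)=r(q)$, span $L(E)$.*

(c) *For each $a\in L(E)$ there is a finite sum $u$ of vertices with $a=au$.*

**Proof:** (a) This is clear if $|q|=0$. Otherwise use (CK1) to cancel one edge of $q$ at a time.

(b) The span contains the generators, so it suffices to check that it is closed under right multiplication by them. Now $pq^*v$ is $pq^*$ or $0$, and $pq^*e^*$ is $p(eq)^*$ or $0$, while

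$$
pq^*e=\begin{cases} p(q')^* & \text{if } q=eq',\\ pe & \text{if } q \text{ is the vertex } s(e),\\ 0&\text{otherwise.}\end{cases}\tag{$\dagger$}
$$

(c) Write $a$ as in (b), and add up the distinct vertices $s(q)$ that occur. ∎

By (c), every ring ideal of $L(E)$ is a $K$-subspace, since $ka=a(ku)$. Also by (c), an ideal containing all the vertices equals $L(E)$.

Now let $H\subseteq E^0$ be hereditary and saturated, and let $W$ be a vector space of countably infinite dimension. Put $M_v=0$ for $v\in H$, let $M_v$ be a copy of $W$ for $v\notin H$, and set $M=\bigoplus_{v\in E^0}M_v$.

**1.3. Lemma.** *At each non-sink $v$ one can choose a decomposition $M_v=\bigoplus_{s(e)=v}M_e$ and isomorphisms $t_e:M_{r(e)}\to M_e$. Any such choices give a homomorphism $\pi:L(E)\to \operatorname{End}_K(M)$ for which $\pi(v)$ is the projection onto $M_v$ and $\pi(e)=t_e\,\pi(r(e))$.*

**Proof:** Let $v$ be a non-sink, and consider the external direct sum $\bigoplus_{s(e)=v}M_{r(e)}$. If $v\in H$ it is zero, because $H$ is hereditary. If $v\notin H$ it has countably infinite dimension, because $H$ is saturated. In both cases it is isomorphic to $M_v$, which proves the first assertion.

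The space $M$ is now the direct sum of all the $M_e$ and of the $M_w$ with $w$ a sink. Let $\pi(e^*)$ be $t_e^{-1}$ on $M_e$ and zero on the other summands. Relation (V) is clear, and (E) holds because $M_e\subseteq M_{s(e)}$. Relation (CK1) holds because $\pi(e^*)$ inverts $t_e$ and kills $M_f$ for $f\ne e$. Finally, $\pi(e)\pi(e^*)$ is the projection onto $M_e$, which gives (CK2). ∎

Observe that $\pi(v)=0$ exactly when $v\in H$. Taking $H=\emptyset$ shows that *every vertex is nonzero in $L(E)$*.

## 2. Closed paths

We now turn to the step in which exits are used.

**2.1. Lemma.** *Suppose that every cycle has an exit. For each vertex $v$ and each path $p$ of positive length, there is a path $q$ with $s(q)=v$ and $q^*pq=0$.*

**Proof:** Unless $s(p)=r(p)=v$, we may take $q=v$. So let $p=e_1\cdots e_n$ be closed at $v$. A shortest closed subpath of $p$ is a cycle, and so has an exit. Hence there are an index $j$ and an edge $f\ne e_j$ with $s(f)=s(e_j)$. The path $q=e_1\cdots e_{j-1}f$ starts at $v$, and $q^*p=0$ by Lemma 1.2(a). ∎

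**2.2. Definition.** An element of $L(E)$ is **vertex-led** if it can be written as

$$v+k_1p_1+\dots+k_mp_m,$$

where $v$ is a vertex, $m\ge0$, $k_i\in K$, and the $p_i$ are paths of positive length. The $p_i$ need not be distinct or closed.

**2.3. Proposition.** *Suppose that every cycle has an exit. An ideal $J$ of $L(E)$ that contains a vertex-led element contains a vertex.*

**Proof:** Let $x=v+\sum_{i=1}^mk_ip_i\in J$ be as in Definition 2.2. We use induction on $m$, the case $m=0$ being trivial. If $m\ge1$, Lemma 2.1 gives a path $q$ starting at $v$ with $q^*p_1q=0$. Then $J$ contains

$$q^*xq=r(q)+\sum_{i=2}^m k_i\,q^*p_iq .$$

Each $p_iq$ is zero or a path of length $|p_i|+|q|$. By Lemma 1.2(a), each $q^*p_iq$ is therefore zero or a path of length $|p_i|>0$. Thus $q^*xq$ is vertex-led with at most $m-1$ paths, and the induction hypothesis applies. ∎

**2.4. Example.** Let $E$ have one vertex $v$ and two loops $e,f$, and let $x=v+e+fe$. The edge $f$ is an exit for $e$, and $f^*xf=v+ef$. It is also an exit for $ef$, and $f^*(v+ef)f=v$.

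## 3. Simplicity of $L(E)$

It remains to find vertex-led elements. This requires no hypothesis on cycles.

**3.1. Lemma.** *Every nonzero ideal $J$ of $L(E)$ contains a vertex-led element.*

**Proof:** Among all expressions $a=\sum_i k_ip_iq_i^*$ of nonzero elements of $J$ as in Lemma 1.2(b), choose one for which $d=\max_i|q_i|$ is least. By Lemma 1.2(c), $aw\ne0$ for some vertex $w$. Right multiplication by $w$ only deletes terms, so we may assume that $s(q_i)=w$ for all $i$.

Suppose that $d>0$. Then $w$ is not a sink. For each edge $e$, formula $(\dagger)$ expresses $ae\in J$ by monomials $pq^*$ with $|q|<d$, so $ae=0$ by minimality. Now (CK2) gives

$$a=aw=\sum_{s(e)=w}(ae)e^*=0,$$

a contradiction. Hence $d=0$, and $a$ is a linear combination of paths.

Collect terms to write $a=\sum_{i=1}^n k_ip_i$, where $n\geq 1$, the $k_i$ are nonzero, the $p_i$ are distinct paths, and $p_1$ has least length. For $i>1$, Lemma 1.2(a) shows that $p_1^*p_i$ is zero or a path of positive length. Since $p_1^*p_1=r(p_1)$, the element $k_1^{-1}p_1^*a\in J$ is vertex-led. ∎

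**3.2. Theorem** (Abrams and Aranda Pino). *For a row-finite graph $E$ and a field $K$, the algebra $L(E)$ is simple if and only if both of the following hold:*

(i) *$E^0$ has no hereditary and saturated subsets other than $\emptyset$ and $E^0$;*

(ii) *each cycle of $E$ has an exit.*

**Proof:** Assume (i) and (ii). Vertices are nonzero idempotents, so $L(E)^2\ne0$. Let $J$ be a nonzero ideal. By Lemma 3.1 and Proposition 2.3, the set $H=J\cap E^0$ is nonempty. It is hereditary because $r(e)=e^*s(e)e$. It is saturated because $v=\sum_{s(e)=v}e\,r(e)\,e^*$ for each non-sink $v$. By (i) we have $H=E^0$, and so $J=L(E)$.

Next suppose that (ii) fails. Let $c=e_1\cdots e_n$ be a cycle without exits, and put $v=s(c)$. We apply Lemma 1.3 with $H=\emptyset$. The vertices $s(e_i)$ are distinct, and $s(e_i)$ emits only $e_i$. Hence $M_{e_i}=M_{s(e_i)}$, and the $t_{e_i}$ may be any automorphisms of $W$. Take $t_{e_1}=T$ and $t_{e_i}=\mathrm{id}$ for $i>1$, and call the resulting homomorphism $\pi_T$. Then $\pi_T(v-c)$ is $\mathrm{id}-T$ on $M_v$, and is zero on every other $M_w$.

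Choosing $T$ to interchange two basis vectors shows that $v-c\ne0$. Choosing $T=\mathrm{id}$ gives an ideal $\ker\pi_T$ that contains $v-c$ but not $v$. So $L(E)$ is not simple.

Finally suppose that (i) fails, and apply Lemma 1.3 to a hereditary and saturated set $H\neq\emptyset,E^0$. The ideal $\ker\pi$ contains the vertices in $H$, which are nonzero, and omits the vertices outside $H$. Again $L(E)$ is not simple. ∎

**3.3. Remark.** The theorem is known to hold without row-finiteness, provided that (CK2) and saturation refer only to vertices emitting a finite nonzero number of edges. See [3] and [14] for countable graphs, and [8] in general. Two adjustments make the proof above cover this case as well.

In Lemma 1.3, take $\dim W$ infinite and at least $|E^1|$. If $v$ emits infinitely many edges, require only that $\bigoplus_{s(e)=v}M_e$ be a subspace of $M_v$, and let every $\pi(e^*)$ vanish on a fixed complement of it in $M_v$.

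In Lemma 3.1, suppose that $d>0$ and that $w$ emits infinitely many edges. We still have $ae=0$ for every edge $e$. Write

$$a=\sum_{i=1}^nk_ip_i+\sum_{e\in F}b_ee^*,$$

where $F\subseteq s^{-1}(w)$ is finite, $b_e\in L(E)$, the $k_i$ are nonzero, and the $p_i$ are distinct paths ending at $w$. If $n=0$ then $a=\sum_{e\in F}(ae)e^*=0$, so $n\ge1$. For $f\in s^{-1}(w)\setminus F$ we obtain $af=\sum_{i=1}^n k_i\,p_if\in J$. The last paragraph of the proof of Lemma 3.1 applies to this expression, because it uses only that the paths are distinct and the coefficients nonzero.

## References

[1] G. Abrams, P. Ara, M. Siles Molina, *Leavitt Path Algebras*, Lecture Notes in Math. 2191, Springer, London, 2017.

[2] G. Abrams, G. Aranda Pino, The Leavitt path algebra of a graph, J. Algebra 293 (2005), 319–334.

[3] G. Abrams, G. Aranda Pino, The Leavitt path algebras of arbitrary graphs, Houston J. Math. 34 (2008), 423–442.

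[4] P. Ara, M.A. Moreno, E. Pardo, Nonstable K-theory for graph algebras, Algebr. Represent. Theory 10 (2007), 157–178.

[5] G. Aranda Pino, D. Martín Barquero, C. Martín González, M. Siles Molina, The socle of a Leavitt path algebra, J. Pure Appl. Algebra 212 (2008), 500–509; arXiv:math/0701637.

[6] D. Gonçalves, H. Li, D. Royer, Faithful representations of graph algebras via branching systems, arXiv:1412.3558.

[7] D. Gonçalves, J. Öinert, D. Royer, Simplicity of partial skew group rings and maximal commutativity, arXiv:1306.4648.

[8] K.R. Goodearl, Leavitt path algebras and direct limits, Contemp. Math. 480 (2009), 165–187; arXiv:0712.2554.

[9] Y. Katsov, T.G. Nam, J. Zumbrägel, Simpleness of Leavitt path algebras with coefficients in a commutative semiring, Semigroup Forum 94 (2017), 481–499.

[10] A. Koç, M. Özaydın, Representations of Leavitt path algebras, arXiv:1510.03382.

[11] W.G. Leavitt, The module type of homomorphic images, Duke Math. J. 32 (1965), 305–311.

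[12] P. Lundström, J. Öinert, Simplicity of Leavitt path algebras via graded ring theory, arXiv:2211.10233.

[13] I. Raeburn, *Graph Algebras*, CBMS Regional Conference Series in Mathematics 103, Amer. Math. Soc., Providence, 2005.

[14] M. Tomforde, Uniqueness theorems and ideal structure for Leavitt path algebras, J. Algebra 318 (2007), 270–299.
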